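# q-POINCARÉ QUANTUM GROUPS AT ROOTS OF UNITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $q=e^{i\pi/\ell}$, $\ell\ge3$, the standard $q$-Poincaré algebra with dilaton, in signature $(3,1)$, integrates to a locally compact quantum group. Its unitary representations therefore have an associative tensor product with no cocycle. Energy and mass are positive in the regular representation. The construction rests on a hexagon identity coupling the real and complex quantum dilogarithms. The same function, with an operator-valued angle, integrates the braided coaddition on $\mathbb R_q^n$ for every $n\ge3$. This gives a tensor category of unitary representations of the $q$-Euclidean algebra, with finitely many spins. It also gives a positive $L^2$ inner product for which braided differentiation is unitarily equivalent to position.

## 1 Introduction

Two relativistic particles are described by the tensor product of two unitary representations of the Poincaré group. For the $q$-Poincaré algebras of [2,3] this operation has long been problematic. These Hopf algebras are bosonisations, in which a braided space of momenta is extended by $q$-rotations and a dilaton. For real $q$ their coproduct does not respect the natural $*$-structure.

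Majid [1] measured the failure by a cocycle and was led to quasi-$*$ Hopf algebras. In his theory one tensors mutually adjoint pairs of representations rather than unitary ones, and the inner product on spacetime is not conjugate-symmetric. He left open the anti-real case $|q|=1$, as well as the questions of completions and operator domains.

We solve these problems at the roots of unity $q=e^{i\pi/\ell}$. In four dimensions the algebra is the parabolic Hopf subalgebra $U_q(\mathfrak p)$ of $U_q(sl_4)$. It has generators $E_1,E_2,E_3$ obeying the $q$-Serre relations, commuting generators $F_1,F_3$, and commuting invertible $K_1,K_2,K_3$. With $C$ the Cartan matrix of $sl_4$,
$$E_aK_b=q^{C_{ab}}K_bE_a,\quad F_aK_b=q^{-C_{ab}}K_bF_a,\quad [E_a,F_b]=\delta_{ab}(q-q^{-1})(K_a-K_a^{-1}),\tag{1}$$
$$\Delta K_a=K_a\otimes K_a,\quad \Delta E_a=E_a\otimes1+K_a\otimes E_a,\quad \Delta F_a=1\otimes F_a+F_a\otimes K_a^{-1}.\tag{2}$$
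The indices $1,3$ give the Lorentz sector, and $E_2$ is a light-cone momentum. On adjoining $K_1^{1/2},K_3^{1/2}$ one has, up to conventions, the spinorial algebra of [1, Prop. 3.3], with dilaton $K_2(K_1K_3)^{1/2}$; see [4]. It is twisting equivalent to the braided matrix form [1, Prop. 3.6].

For $|q|=1$ there is a Hopf $*$-structure of Minkowski signature, which exchanges the indices $1,3$ and fixes $2$. Such real forms have been known since the 1990s [5,6]. A Hopf $*$-structure does not, however, give a tensor product of Hilbert space representations, as the example of quantum $SU(1,1)$ shows [7].

Our main result, Theorem 3.4, is that this Hopf $*$-algebra integrates to a locally compact quantum group $\mathbb P_q$ in the sense of Kustermans and Vaes [8]. The generators become explicit normal operators, (2) defines a normal $*$-homomorphism, and there are Haar weights. As far as we know, the earlier operator-algebraic Poincaré quantum groups come from abelian twists [9] or are of $\kappa$-type [10], and none is of Drinfeld–Jimbo type.

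The closest work is that of De Commer, Schrader, Shapiro and Voigt [11] and of De Commer, Janssens and Malfait [12], who quantise the totally positive parts of *split* real groups of classical type. We take from [12] the scheme of attaching operators to words and proving an exchange property and a generation property. It builds on Feigin's homomorphisms [13] and on work of Ip. All generators there are positive, whereas the Lorentz group is not split and requires complex ones. Woronowicz's $az+b$ group [14] and its double [15] supply these for the Lorentz sector alone. The new step is to couple them to a positive momentum, which we do in Section 2. Section 3 constructs $\mathbb P_q$.

Sections 4 and 5 treat the Euclidean algebras in every dimension $n\ge3$, with the compact rotation sector described by a unitary fusion category. Theorem 4.4 shows that unitary representations are closed under tensor product. Theorem 5.2 is a Plancherel theorem for braided differentiation. Braided Fourier theory was introduced algebraically in [16], and was studied analytically for real $q$ in [17,18].

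### Preliminaries

Throughout, $\ell\ge3$ is an integer, $h=\pi/\ell$, $q^a=e^{iha}$ and $[a]=\sin(ah)/\sin h$. Commutation relations between self-adjoint operators are meant in Weyl form. We write $U\dotplus V$ for the closure of $U+V$.

A locally compact quantum group is a von Neumann algebra $M$ with a coproduct and normal semifinite faithful left and right invariant weights. Right invariance holds in the strong form $(\psi\otimes{\rm id})\Delta(m)=\psi(m)1$ for all $m\ge0$ [8]. We may regard $M$ as the group von Neumann algebra of the dual quantum group $\mathbb G$. Normal representations of $M$ are then the unitary representations of $\mathbb G$ contained in a multiple of the regular one. By *Fell absorption*, tensoring the regular representation with any unitary representation gives a multiple of the regular one.

We use the generalised double [19, Sec. 8], [20]. Let $L$ be a second locally compact quantum group, with coactions $\rho:M\to M\bar\otimes L$ and $\lambda:M\to L\bar\otimes M$ such that
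$$(\Delta\otimes{\rm id})\rho=({\rm id}\otimes\rho)\Delta,\qquad(\rho\otimes{\rm id})\Delta=({\rm id}\otimes\lambda)\Delta.$$
Then there is a locally compact quantum group $\mathbb D$ having $\mathbb G$ and $L$ as closed subgroups. Its unitary representations are the compatible pairs $(\pi,Y)$ of a unitary representation of $\mathbb G$ and a unitary corepresentation of $L$, with $({\rm id}\otimes\Delta)Y=Y_{12}Y_{13}$. Their tensor product is $(\pi\otimes\pi',Y'_{23}Y_{13})$. For normal $\pi$, compatibility means
$$Y\,(\pi\otimes{\rm id})\lambda^{\rm op}(m)=(\pi\otimes{\rm id})\rho(m)\,Y,\qquad m\in M.\tag{3}$$
The quotient of a locally compact quantum group by a closed central subgroup is again one [21]. Its unitary representations are those trivial on the subgroup.

Faddeev's quantum dilogarithm [22]
$$\Phi(x)=\exp\Big(\frac14\int_{\mathbb R+i0}\frac{e^{-ipx}\,dp}{p\sinh(\pi p)\sinh(hp)}\Big)$$
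is holomorphic and has no zeros for $|{\rm Im}\,x|<\pi+h$. It obeys
$$\Phi(x-ih)=(1+e^x)\Phi(x+ih),\quad \overline{\Phi(x)}\,\Phi(\bar x)=1,\quad \Phi(x)\Phi(-x)=\Phi(0)^2e^{ix^2/4h}.\tag{4}$$
Also $\Phi(x)=1+e^x/(q^{-1}-q)+o(e^x)$ as ${\rm Re}\,x\to-\infty$, uniformly on closed substrips. For $|\theta|\le\pi$ put
$$\Phi_\theta(s)=\Phi(s+i\theta)\Phi(s-i\theta).$$
This is even in $\theta$ and unimodular for real $s$.

There are two *colours* $j=1,2$. Let $\Gamma_1=q^{\mathbb Z}\mathbb R_{>0}$ and $\Gamma_2=\mathbb R_{>0}$. Put $\phi_1(e^{s+i\theta})=\Phi_\theta(s)$ and $\phi_2(e^s)=\Phi(s)$. A *$j$-operator* is a normal operator with spectral measure carried by $\Gamma_j$. Two of these form a *$j$-pair* $(U,V)$, with a *ratio* $V/U$, in the following cases.

- For $j=2$: $U=e^x$, $V=e^{x'}$ and $[x,x']=2ih$. The ratio is $e^{x'-x}$.
- For $j=1$: the polar decompositions $U=ue^x$, $V=ve^{x'}$ obey $uv=qvu$ and $[x,x']=ih$, and $u,v$ commute with $x,x'$. The ratio is $q^{1/2}u^{-1}v\,e^{x'-x}$.

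Formally $UV=q^2VU$ and $V/U=qU^{-1}V$. Write $U/V=(V/U)^{-1}$. By Woronowicz's theorems [14,23], $U\dotplus V$ is a $j$-operator and
$$\begin{gathered}U\dotplus V=\phi_j(V/U)\,U\,\phi_j(V/U)^*=\phi_j(U/V)^*\,V\,\phi_j(U/V),\\ \phi_j(U\dotplus V)=\phi_j(U)\phi_j(V).\end{gathered}\tag{5}$$
(The function $F_{2\ell}(z)$ of [14] is $\overline{\phi_1(qz)}$, by the first equation in (4).) Let $\chi_j$ be the symmetric bicharacter of $\Gamma_j$ for which ${\rm Ad}\,\chi_j(U,\gamma)$ multiplies $V$ by $\gamma$. Then ${\rm Ad}\,\chi_j(V,\gamma)$ multiplies $U$ by $\gamma^{-1}$.

Finally, let $L_j$ be the type I factor generated by a $j$-pair $(t,K)$. With $\Delta K=K\otimes K$ and $\Delta t=t\otimes1\dotplus K\otimes t$, it is a locally compact quantum group. Its right Haar weight $\psi_j$ is the trace with density $|t|^{\kappa_j}$, for a real number $\kappa_j$ whose value we do not need. See [14,24] for $j=1$, where the opposite algebra is used, and [11,25] for $j=2$. The corepresentations of $L_1$ contained in a multiple of the regular one are
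$$Y=\phi_1(F\otimes t)\,\chi_1(K'\otimes1,1\otimes K),\qquad (K',F)\text{ a 1-pair}.\tag{6}$$

## 2 Real and complex coaddition

In this section we prove the operator identities needed for the Minkowski case. A sequence $U_1,\dots,U_m$ is a *chain* if $(U_a,U_b)$ is a $j$-pair whenever $a<b$.

**Lemma 2.1.** *(i) A $j$-operator $U$ is determined by the unitaries $\phi_j(\gamma U)$, $\gamma\in\Gamma_j$, and generates the same von Neumann algebra as they do.*

*(ii) The sum $U_1\dotplus\cdots\dotplus U_m$ of a chain is a $j$-operator independent of bracketing, and $\phi_j(\gamma(U_1\dotplus\cdots\dotplus U_m))=\phi_j(\gamma U_1)\cdots\phi_j(\gamma U_m)$.*

**Proof.** The derivative of $\phi_j(\epsilon z)$ at $\epsilon=0^+$ determines ${\rm Re}\,z$. Hence countably many of the functions $z\mapsto\phi_j(\gamma z)$ separate the points of $\Gamma_j$, and $z$ is a Borel function of them. This gives (i).

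The ratio of two neighbours in a chain commutes with the other terms. By (5), replacing the neighbours by their sum therefore leaves a chain. The product formula follows by induction for any bracketing, and (i) gives the independence. □

**Lemma 2.2 (Hexagon identity).** *If $[y,s]=-2ih$ and $|\theta|\le\pi$, then*
$$\Phi(y)\,\Phi_\theta(s)\,\Phi(y)^*=\Phi_\theta(s)\,\Phi(y+2s)\,\Phi_\theta(y+s).\tag{7}$$

**Proof.** For the pair $(e^s,e^{y+s})$, equations (5) give the pentagon identity $\Phi(y)\Phi(s)=\Phi(s)\Phi(y+s)\Phi(y)$. Let $z$ be real and $s_\pm=s\pm z$. Three applications give
$$\begin{aligned}\Phi(y)\Phi(s_+)\Phi(s_-)\Phi(y)^*&=\Phi(s_+)\Phi(y+s_+)\Phi(s_-)\Phi(y+s_-)\\&=\Phi(s_+)\Phi(s_-)\,\Phi(y+2s)\,\Phi(y+s_+)\Phi(y+s_-).\end{aligned}$$
A single factor can become unbounded for complex $z$. However, the product $\Phi(s+z)\Phi(s-z)$ tends to $1$ as $s\to-\infty$. By (4) it is asymptotic to $\Phi(0)^4e^{i(s^2+z^2)/2h}$ as $s\to+\infty$. It is thus bounded in $s\in\mathbb R$, locally uniformly for $|{\rm Im}\,z|<\pi+h$, and so is holomorphic in $z$ with values in $L^\infty(\mathbb R)$. The equality of the first and last expressions continues to $z=i\theta$. □

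Let $b_{11}=1$, $b_{22}=2$ and $b_{12}=b_{21}=-1$. To a word $\mathbf j=j_1\cdots j_m$ in the colours we attach $j_a$-operators $t_a$, the *letters*, together with a 1-operator $K_1$ and a 2-operator $K_2$. The logarithms $x_a=\log|t_a|$ and $\xi_j=\log|K_j|$ obey
$$[x_a,x_b]=ih\,b_{j_aj_b}\ \ (a<b),\qquad[x_a,\xi_j]=ih\,b_{j_aj},\qquad[\xi_1,\xi_2]=0.\tag{8}$$
The phases $u_a$ of the letters of colour 1 and the phase $\omega$ of $K_1$ commute with all the logarithms. They obey $u_au_b=qu_bu_a$ for $a<b$, and $u_a\omega=q\omega u_a$.

Let $M_{\mathbf j}$ be the resulting twisted group von Neumann algebra of $\mathbb R^{m+2}\times\mathbb Z_{2\ell}^{m_1+1}$, where $m_1$ counts the letters of colour 1. A monomial substitution which preserves the relations and is injective on exponents is the inclusion of a closed subgroup. It therefore defines an injective normal homomorphism.

The letters of colour $j$ in a subword $\mathbf k$ form a chain, whose sum we denote by $E_j(\mathbf k)$. We put $\mathbf w=2121$ and $M=M_{\mathbf w}$, and write $E_j=E_j(\mathbf w)$.

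**Proposition 2.3.** *For any words $\mathbf a,\mathbf b$ there is an isomorphism $M_{\mathbf a1212\mathbf b}\to M_{\mathbf a2121\mathbf b}$ which sends $E_j(1212)$ to $E_j(2121)$ and fixes $K_1,K_2$ and the letters of $\mathbf a,\mathbf b$.*

**Proof.** Let $t_1,\dots,t_4$ be the letters of $2121$. Write $t_3/t_1=e^y$ and $t_4/t_2=e^{s+i\theta}$, so that $y=x_3-x_1$ and $s=x_4-x_2$. The operator $\theta$ has finite spectrum in $(-\pi,\pi]$ and commutes with all logarithms. From (8),
$$[y,s]=-2ih,\qquad[x_1,s]=0,\qquad[x_2,y+2s]=0.$$
Let $T$ be the unitary (7). It commutes with $K_1,K_2$ and with the letters of $\mathbf a,\mathbf b$.

Since $E_2=\Phi(y)t_1\Phi(y)^*$, the left side of (7) shows that $T^*E_2T=E_2=t_1\dotplus t_3$. Since $E_1=\Phi_\theta(s)t_2\Phi_\theta(s)^*$, the right side shows that
$$T^*E_1T=\Phi_\theta(y+s)^*\,t_2\,\Phi_\theta(y+s).$$
Put $t_0=u_2u_4^{-1}u_2\,e^{x_0}$ with $x_0=x_4+x_3-x_1$. The commutators of $x_0$ with $x_1,x_2,x_3$ are $-ih,\ ih,\ -ih$, and $(t_0,t_2)$ is a 1-pair with $t_0/t_2=e^{y+s-i\theta}$. Thus $t_0,t_1,t_2,t_3$ are letters for the word $1212$, and $T^*E_1T=t_0\dotplus t_2$ by (5). The required isomorphism is this invertible monomial substitution followed by ${\rm Ad}\,T$. □

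**Corollary 2.4.** *If $\mathbf j$ contains $\mathbf w$ as a consecutive subword, there is an injective normal homomorphism $M_{\mathbf{awb}}\to M_{\mathbf{ajb}}$ which sends $E_j(\mathbf w)$ to $E_j(\mathbf j)$ and fixes $K_1,K_2$ and the letters of $\mathbf a,\mathbf b$.*

**Proof.** We can double a letter $t$ of colour $j$: insert a letter $t'$ of the same colour after it and apply ${\rm Ad}\,\phi_j(t'/t)$. This sends $t$ to $t\dotplus t'$ and fixes the other generators.

To insert a given colour immediately after $\mathbf w$, pass to whichever of $2121$, $1212$ ends in that colour, double the last letter, and pass back on the first four letters. Insertion immediately before $\mathbf w$ is similar. Now iterate. □

**Lemma 2.5.** *$M$ is generated by $K_1,K_2,E_1,E_2$.*

**Proof.** We keep the notation of Proposition 2.3. Let $N$ be the algebra they generate, conjugated by $\Phi(y)^*$. Then $K_1,K_2,t_1$ are affiliated with $N$. Conjugation by $e^{i\tau(x_1+\xi_2)}$ translates $y$ and fixes $t_2,t_4$. Also $t_4$ commutes with $y$. Hence $N$ contains
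$$A_\tau(\gamma)=\Phi(y+\tau)^*\phi_1(\gamma t_2)\Phi(y+\tau)\,\phi_1(\gamma t_4),\qquad\tau\in\mathbb R,\ \gamma\in\Gamma_1.$$
As $\tau\to-\infty$ this tends strongly to $\phi_1(\gamma t_2)\phi_1(\gamma t_4)$.

Next, (5) for the 2-pair $(e^{x_2+y},e^{x_2-\tau})$ gives
$$\Phi(y+\tau)^*e^{x_2-\tau}\Phi(y+\tau)=\Phi(-y-\tau)e^{x_2+y}\Phi(-y-\tau)^*.$$
So $A_\tau(e^{-\tau}\gamma)\to\phi_1(\gamma u_2e^{x_2+y})$ as $\tau\to+\infty$. By Lemma 2.1, $x_2+y$ is affiliated with $N$.

The commutators of $x_2+y$ with $x_2$ and $x_4$ are $2ih$ and $ih$, which differ. Hence $N$ contains $\phi_1(\gamma e^{\sigma}t_2)\phi_1(\gamma e^{\tau}t_4)$ for all real $\sigma,\tau$. Letting either tend to $-\infty$ shows that $t_2$ and $t_4$ are affiliated with $N$. Then so are $y$ and $t_3$, and $N=M$. □

## 3 The $q$-Minkowski Poincaré quantum group

### 3.1 The Borel part

In $L_1$ put $K_1=K$ and $K_2=|K|^{-1}$. In $L_2$ put $K_1=K^{-1/2}$ and $K_2=K$. Then $L_j$ carries the relations of the one-letter word $j$.

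A concatenation of two words embeds in the tensor product of their algebras. Letters of the first word go to $t_a\otimes1$, letters of the second to $K_{j_a}\otimes t_a$, and $K_j$ to $K_j\otimes K_j$. We compose this with Corollary 2.4 for the words $\mathbf{ww}$, $\mathbf wj$ and $1\mathbf w$, obtaining injective normal homomorphisms
$$\Delta:M\to M\bar\otimes M,\qquad\rho_j:M\to M\bar\otimes L_j,\qquad\lambda:M\to L_1\bar\otimes M.$$
Each is given on generators by (2), with $\dotplus$ for $+$. In $L_j$ we read $E_j$ as $t$ and the other $E$ as zero. By Lemmas 2.1 and 2.5, $\Delta$ is coassociative, and $\rho=\rho_1$ and $\lambda$ are coactions satisfying the hypotheses for the generalised double.

**Theorem 3.1.** *$(M,\Delta)$ is a locally compact quantum group.*

**Proof.** Put
$$c_1=x_2+x_3+x_4,\qquad c_2=x_1+2x_2+x_3.$$
These commute with all letters, and $[c_j,\xi_{j'}]=ih\,\delta_{jj'}b_{jj}$. It follows that the form (8) on the six logarithms is nondegenerate. So $M$ is the tensor product of $B(L^2(\mathbb R^3))$ with the finite twisted group algebra of the phases. Let ${\rm Tr}$ be the product of their canonical traces. Let $\psi$ be the weight with density $D=e^{\kappa_1c_1+\kappa_2c_2}$.

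The isomorphism $M\cong M_{1212}$ of Proposition 2.3 preserves the trace. Moreover $c_1,c_2$ commute with $T$, and $c_1=x_0+x_1+x_2$. Thus $c_1,c_2$ are combinations of logarithms of letters in either presentation.

We first show that $\psi$ is invariant under $\rho_j$. Use the presentation whose last letter $t_*$ has colour $j$. Then
$$\rho_j={\rm Ad}\,\phi_j\big((K_j/t_*)\otimes t\big)\circ\vartheta,$$
where $\vartheta(t_a)=t_a\otimes1$ and $\vartheta(K_{j'})=K_{j'}\otimes K_{j'}$. Diagonalising $K\in L_j$ exhibits $\vartheta$ as a field of automorphisms $\vartheta_\gamma$ of $M$, $\gamma\in\Gamma_j$. Each fixes the letters and rescales $K_1,K_2$.

Let $B\cong L_j$ be the type I factor generated by $(t_*,K_j)$, and write $M=B\bar\otimes B'$. The operator $D|t_*|^{-\kappa_j}$ commutes with $B$. Hence $\psi=\psi_j\otimes\psi'$ for a weight $\psi'$ on $B'$.

The automorphism ${\rm Ad}\,\chi_j(t_*,\gamma)^*\circ\vartheta_\gamma$ is trivial on $B$ and preserves ${\rm Tr}$ and $D$. It therefore comes from an automorphism of $B'$ preserving $\psi'$. The rest of $\rho_j$ is conjugation by
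$$\phi_j\big((K_j/t_*)\otimes t\big)\,\chi_j(t_*\otimes1,1\otimes K)\in B\bar\otimes L_j,$$
which implements the coproduct of $L_j$. Consequently, for $m\ge0$,
$$({\rm id}_B\otimes\psi'\otimes{\rm id})\rho_j(m)=\Delta_{L_j}\big(({\rm id}_B\otimes\psi')(m)\big)$$
in the extended positive cone. Applying $\psi_j$ gives $(\psi\otimes{\rm id})\rho_j(m)=\psi(m)1$.

Now let $\iota:M\to L_2\bar\otimes L_1\bar\otimes L_2\bar\otimes L_1$ be the concatenation map, which is injective on exponents. On generators, and hence everywhere,
$$({\rm id}\otimes\iota)\Delta=(\rho_2\otimes{\rm id})(\rho_1\otimes{\rm id})(\rho_2\otimes{\rm id})\rho_1.$$
So $\psi$ is right invariant.

For the left weight, the substitution $K_j\mapsto K_j^{-1}$, $t_a\mapsto t_{5-a}/K_{j_a}$ defines a $*$-anti-isomorphism $M_{2121}\to M_{1212}$. With Proposition 2.3 it gives an anti-automorphism $R$ of $M$. For any $j$-pair $(U,K)$, equation (5) gives $U/K=G(K)^*UG(K)$, where $G(z)=\phi_j(z)\phi_j(z^{-1})$. Division by $K$ therefore distributes over $\dotplus$. Hence $R(E_j)=E_j/K_j$, and
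$$\Delta R(E_j)=(E_j/K_j)\otimes K_j^{-1}\dotplus1\otimes(E_j/K_j)=(R\otimes R)\Delta^{\rm op}(E_j).$$
By Lemma 2.5, $R$ reverses the coproduct. So $\psi\circ R$ is left invariant. □

### 3.2 The Lorentz generator

Let $\mathbb D$ be the generalised double determined by $\rho_1$ and $\lambda$. We suppress $\pi$ from the notation.

**Lemma 3.2.** *$\mathbb D$ has a central quotient $\mathbb P_q$ with the following property. A normal representation of $M$ and a 1-pair $(K',F)$ define, through (6), a unitary representation of $\mathbb P_q$ if and only if:*

*(i) $K'=K_1$, $F$ commutes with $E_2$, and $F\otimes t$ commutes with $K_j\otimes K_j$ for $j=1,2$;*

*(ii) for all $\gamma\in\Gamma_1$,*
$$\phi_1(\gamma F)\,(\gamma K_1^{-1}\dotplus E_1)\,\phi_1(\gamma F)^*=E_1\dotplus\gamma K_1.\tag{9}$$
*In the tensor product of two such representations, $F$ becomes $1\otimes F\dotplus F\otimes K_1^{-1}$.*

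**Proof.** In the regular representation of $\mathbb D$, the algebra $M$ acts normally and $Y$ has the form (6). Taking $m=\chi_1(K_1,\gamma)$ in (3) shows that $\chi_1(K_1,\gamma)$ and $\chi_1(K',\gamma)$ conjugate $Y$ in the same way. So $K_1K'^{-1}$ is a well-defined 1-operator commuting with $K'$ and $F$.

Next take $m=\phi_j(\delta E_j)$, and rescale $t$ towards zero in (3) by inner automorphisms of $L_1$. In the strong limit, $\chi_1(K'\otimes1,1\otimes K)$ conjugates $E_j\otimes K_j$ to $E_j\otimes1$. So does $\chi_1(K_1\otimes1,1\otimes K)$. Hence $K_1K'^{-1}$ commutes with $E_j$. The same limit with $m=K_2^{i\tau}$ shows that it commutes with $K_2$.

The group-like unitaries $\chi_1(K_1K'^{-1},\gamma)$ therefore generate a closed central subgroup. We let $\mathbb P_q$ be the quotient.

Now suppose $K'=K_1$. Conjugation by $\chi_1(K_1\otimes1,1\otimes K)$ fixes $\lambda^{\rm op}(K_j)$ and sends
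$$\lambda^{\rm op}(E_2)\mapsto E_2\otimes1,\qquad\lambda^{\rm op}(E_1)\mapsto K_1^{-1}\otimes t\dotplus E_1\otimes1.$$
By Lemmas 2.1 and 2.5, relation (3) is then equivalent to (i) and (ii), where $\gamma$ is the spectral value of $t$. Finally, moving the bicharacters to the right in $Y'_{23}Y_{13}$ leaves $\phi_1(1\otimes F\otimes t)\phi_1(F\otimes K_1^{-1}\otimes t)$. Equation (5) gives the last assertion. □

We now identify the group von Neumann algebra of $\mathbb P_q$. Let $H_0$ be a faithful normal representation of $M_{1\mathbf w1}$, with letters $t_0,\dots,t_5$. Put
$$f=K_1/t_5,\qquad f'=K_1^{-1}/t_0.$$
By (8) and the phase relations, $(f,f')$ is a 1-pair. Also $f$ commutes with $t_0,\dots,t_4$, and $f'$ commutes with $t_1,\dots,t_5$. Define
$$E_1=t_0\dotplus t_2\dotplus t_4\dotplus t_5,\qquad E_2=t_1\dotplus t_3,\qquad F_1=f\dotplus f',\tag{10}$$
and $E_3=E_1^*$, $F_3=F_1^*$, $K_3=K_1^*$. This model is in the spirit of Kashaev's embedding of a Drinfeld double in two Heisenberg doubles [26].

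**Lemma 3.3.** *The operators (10) define a unitary representation of $\mathbb P_q$. For a suitable choice of $H_0$ there is a dense invariant domain on which all the relations of $U_q(\mathfrak p)$ hold.*

**Proof.** $M$ acts faithfully and normally by Corollary 2.4. The pair $(K_1,F_1)$ and condition (i) of Lemma 3.2 come from the commutation relations.

For (9), write $\phi_1(\gamma F_1)=\phi_1(\gamma f)\phi_1(\gamma f')$. By (5), conjugation by $\phi_1(\gamma f')$ sends $\gamma K_1^{-1}\dotplus t_0$ to $t_0$ and fixes the later letters. Conjugation by $\phi_1(\gamma f)$ then sends $t_5$ to $t_5\dotplus\gamma K_1$ and fixes the earlier letters. This proves (9).

Realise the logarithms as linear combinations of positions and momenta on some $L^2(\mathbb R^r)\otimes\mathbb C^d$. The vectors $e^{-|z|^2+b\cdot z}\otimes v$, with $b\in\mathbb C^r$, span a dense domain invariant under all monomials. On it the operators (10) and their adjoints are ordinary sums.

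Give $t_a^*$ the index 3 when $t_a$ has colour 1. An earlier and a later letter then $q$-commute with exponent given by the Cartan matrix $C$. The $q$-Serre relations follow by Feigin's homomorphism [13]. Since $f=qt_5^{-1}K_1$ and $f'=q^{-1}t_0^{-1}K_1^{-1}$ on this domain,
$$[E_1,F_1]=[t_5,f]+[t_0,f']=(q-q^{-1})(K_1-K_1^{-1}).$$
The relation for index 3 is the adjoint of this one. The remaining relations hold term by term. □

**Theorem 3.4.** *Let $\mathcal U\subset M_{1\mathbf w1}$ be the von Neumann algebra generated by $K_1,K_2$ and the operators (10). Then (2), with $\dotplus$ for $+$, extends to a normal coproduct making $\mathcal U$ a locally compact quantum group. It is the group von Neumann algebra of $\mathbb P_q$.*

**Proof.** By Lemma 3.2 it suffices to show that $H_0$ is quasi-equivalent to the regular representation $H$ of $\mathbb P_q$. By Fell absorption, $H\otimes H_0$ is a multiple of $H$.

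The restrictions of $H_0$ to the two factors of the double are quasi-equivalent to their regular representations. By Fell absorption for these factors, the same holds for $H\otimes H_0$, and hence for $H$. So $M$ acts faithfully and normally on $H$, with letters $s_1,\dots,s_4$ say. There is also an operator $F$ on $H$ as in Lemma 3.2.

On $H\otimes H_0$ the generators are $K_j\otimes K_j$ and
$$\begin{gathered}E_1\otimes1\dotplus K_1\otimes t_0\dotplus K_1\otimes(t_2\dotplus t_4\dotplus t_5),\\ E_2\otimes1\dotplus K_2\otimes(t_1\dotplus t_3),\qquad 1\otimes f\dotplus1\otimes f'\dotplus F\otimes K_1^{-1}.\end{gathered}$$
Let $Z=\phi_1(F\otimes t_0)$. By Lemma 3.2(i), it commutes with $K_j\otimes K_j$, with $E_2\otimes1$, and with $K_{j_a}\otimes t_a$ for $a\ge1$. It also commutes with $1\otimes f$. Equation (9) gives
$$Z^*(E_1\otimes1\dotplus K_1\otimes t_0)Z=K_1^{-1}\otimes t_0\dotplus E_1\otimes1.$$
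The ratio $(F\otimes K_1^{-1})/(1\otimes f')$ equals $F\otimes t_0$, so (5) gives
$$Z^*(1\otimes f'\dotplus F\otimes K_1^{-1})Z=1\otimes f'.$$
Now consider the operators
$$K_1^{-1}\otimes t_0,\qquad s_a\otimes1\ \ (1\le a\le4),\qquad K_{j_a}\otimes t_a\ \ (1\le a\le5).$$
With $K_j\otimes K_j$ they define a faithful normal representation of $M_{1\mathbf{ww}1}$. The monomials $f,f'$ formed from its end letters are $1\otimes f$ and $1\otimes f'$. Thus conjugation by $Z^*$ turns the generators on $H\otimes H_0$ into the analogues of (10) for the word $1\mathbf{ww}1$.

These are the images of the generators (10) under the embedding $M_{1\mathbf w1}\to M_{1\mathbf{ww}1}$ of Corollary 2.4. Hence $H\otimes H_0$ is quasi-equivalent to $H_0$. □

It remains to locate the four-momentum. As a braided vector space it is spanned by $E_2$ and its images under ${\rm ad}E_1$, ${\rm ad}E_3$ and their product, where ${\rm ad}E_a(X)=E_aX-K_aXK_a^{-1}E_a$.

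**Proposition 3.5.** *Up to nonzero scalars, the four momenta are represented by the following normal operators affiliated with $M\subset\mathcal U$:*
$$\mathbf p=\begin{pmatrix}e^{x_1}\dotplus e^{x_3}&u_2e^{x_2+x_3}\\ u_2^*e^{x_2+x_3}&e^{2x_2+x_3}\end{pmatrix}.$$
*The matrix is Hermitian with positive diagonal. The squared mass $p_{11}p_{22}-qp_{12}p_{21}$ is represented by the positive nonsingular operator $e^{c_2}$, which commutes with $K_1,E_1,F_1$.*

**Proof.** We compute on the Gaussian domain for the word $\mathbf w$. We find ${\rm ad}E_1(E_2)=(1-q^2)t_2t_3$, the corresponding formula with $t_2^*$ for $E_3$, and ${\rm ad}E_3(t_2t_3)=(1-q^2)t_2^*t_2t_3$. This gives $\mathbf p$, and (8) gives its $q$-determinant.

The operator $c_2$ commutes with $K_1$ and $E_1$. It involves neither the last letter of $2121$ nor the first letter of $1212$. Also $K_2^2|K_1|^2=1$ in $L_1$. Hence $\rho_1(c_2)=\lambda^{\rm op}(c_2)=c_2\otimes1$, and (3) shows that $c_2$ commutes with $F_1$. □

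Thus the normal representations of $\mathcal U$ have positive energy and mass. They are closed under a strictly associative tensor product, given by the coproduct of the $q$-Poincaré algebra itself.

## 4 Unitary representations of $q$-Euclidean algebras

Let $n\ge3$, $k\ge2$, $\ell=k+n-2$ and $\nu=n/2-1$. For the rotation sector we take the unitary ribbon category $\mathcal C$ of ${\rm Spin}(n)$ at level $k$ [27]. For $n=3$ this means $SU(2)$ at level $2k$. We allow arbitrary Hilbert spaces as multiplicity spaces. An operator on an object is a family of operators on these spaces.

Let $V$ be the vector object. Its quantum metric $\eta:V\otimes V\to1$ and the adjoint $\eta^*$ satisfy the duality equations, with
$$\eta\eta^*=d=1+[n-1]=2[\nu+1]\cos\nu h.$$
The unitary braiding $\Psi$ on $V\otimes V$ has eigenvalues $q$, $-q^{-1}$ and $q^{1-n}$, the last on the image of $\eta^*$. Naturality gives $\eta_{12}\Psi_{23}^{\pm1}=\eta_{23}\Psi_{12}^{\mp1}$.

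Let $S_l\subset V^{\otimes l}$ be the joint $q$-eigenspace of the elementary braidings, with projection $\pi_l$. For $0\le l\le k$ these are the distinct simple objects of highest weight $l$ times that of $V$. The object $S_k$ is invertible, and $S_l=0$ for $l>k$.

For morphisms $a,b:H\to V\otimes H$ write $ab=(1\otimes a)b$. Operators on $H$ act on $V\otimes H$ through the second factor. A *unit vector* on $H$ is an isometry $u:H\to V\otimes H$ such that

- $u^*=(\eta\otimes1)(1\otimes u)$;
- $uu$ has no component in the $-q^{-1}$-eigenspace of $\Psi$.

These are the reality condition and the commutation relations of the quantum sphere. They imply
$$\Psi\,uu=q\,uu+\mu\eta^*,\quad\Psi^{-1}uu=q^{-1}uu+\bar\mu\eta^*,\quad\mu=\frac{q^{1-n}-q}{d}=-\frac{iq^{-\nu}\sin h}{\cos\nu h}.\tag{11}$$

**Definition 4.1.** A *massive unitary representation* is an object $H$ with a momentum $p=ur$ and a dilaton $K$. Here $r,K$ are positive and nonsingular, $[\log r,\log K]=ih$, and $u$ is a unit vector commuting with both. A *unitary representation* is the direct sum of a massive one and one with $p=0$ and arbitrary positive nonsingular $K$.

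The coproduct $\Delta\mathbf p=\mathbf p\otimes1+\lambda^\xi\mathbf l^-\otimes\mathbf p$ of [1,3] now prescribes, on $H\otimes H'$, the dilaton $K\otimes K'$ and the momentum
$$p\otimes1+(\Psi_{H,V}\otimes1)(K\otimes p').\tag{12}$$
We diagonalise this by means of the angle between the two summands.

**Lemma 4.2.** *Let $u,v$ be unit vectors with $uv=\Psi\,vu$. Then there are morphisms $u_\pm$ and a self-adjoint $\theta$, with spectrum in $\{(\nu+j)h:0\le j\le k\}$, such that*
$$u=u_++u_-,\qquad v=q^{-1/2}(u_+e^{i\theta}+u_-e^{-i\theta}),\qquad\theta u_\pm=u_\pm(\theta\mp h).\tag{13}$$

**Proof.** Let $A=u^*v=\eta(uv)$. Then $A=q^{1-n}A^*$ and $\|A\|\le1$. Hence $q^{\nu+1/2}\cos(\nu h)A=\cos\theta$ for a self-adjoint $\theta$ with $\nu h\le\theta\le\pi-\nu h$. By naturality and (11),
$$\begin{aligned}uA&=\eta_{12}\Psi_{12}\Psi_{23}(vuu)=q^{1-n}\eta_{23}\Psi_{12}^{-1}(vuu)=q^{-1}Au+q^{1-n}\bar\mu v,\\ vA&=\eta_{12}\Psi_{23}^{-1}(uvv)=\eta_{23}\Psi_{12}(uvv)=qAv+\mu u.\end{aligned}$$
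With $\tilde v=q^{1/2}v$, these read
$$(\cos\theta)u=qu\cos\theta-i(\sin h)\tilde v,\qquad(\cos\theta)\tilde v=q^{-1}\tilde v\cos\theta+i(\sin h)u.$$
Define $u_\pm=\pm(\tilde v-ue^{\mp i\theta})(2i\sin\theta)^{-1}$. The first two equations of (13) hold, and substitution gives
$$(\cos\theta)u_\pm=u_\pm\cos(\theta\mp h),\qquad u_\pm^*u_\pm=\frac{\sin(\theta\mp\nu h)}{2\sin\theta\cos\nu h}.$$

Suppose that $\alpha>\nu h$ lies in the spectrum of $\theta$. Applying $u_+$ to approximate eigenvectors shows that $|\alpha-h|$ does too. Since $\nu\ge\frac12$, we have $\alpha-h>-\nu h$, and therefore $\alpha-h\ge\nu h$. This descent can end only at $\nu h$.

As $\pi-\nu h=(\nu+k)h$, the spectrum is as stated. Finally $u_+$ vanishes at its lower end and $u_-$ at its upper end, which gives the last equation of (13). □

**Lemma 4.3.** *Suppose that (13) holds with $\theta$ as above. Let $x,x'$ commute with $u_\pm$ and $\theta$, and obey $[x,x']=ih$. Then, with equality of domains,*
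$$ue^x+ve^{x'}=W\,ue^x\,W^*,\qquad W=\Phi_\theta(x'-x).$$

**Proof.** By the Stone–von Neumann theorem we may take $s=x'-x$ as a variable and $x=ih\,d/ds$. The domain of $e^x$ is the Hardy space of the strip $0<{\rm Im}\,s<h$, and $e^xg(s)=g(s+ih)$. Also $x'=e^{is^2/2h}\,x\,e^{-is^2/2h}$.

For each eigenvalue $\theta$, the function $\Phi_\theta$ is holomorphic and has no zeros on the closed strip, because $\theta<\pi$. By (4) and the asymptotics of $\Phi$, the modulus of $1/\Phi_\theta(s)$ is comparable there to $1+|e^{-is^2/2h}|$. Hence $W^*g$ lies in the domain of $e^x$ exactly when $g$ lies in the domains of both $e^x$ and $e^{x'}$.

On this common domain $e^{x'}=q^{1/2}e^se^x$, so
$$ue^x+ve^{x'}=\sum_\pm u_\pm(1+e^{s\pm i\theta})e^x.\tag{14}$$
On the other hand, $Wu_\pm e^xW^*=u_\pm\,\Phi_{\theta\mp h}(s)\,\Phi_\theta(s+ih)^{-1}e^x$. By (4) the quotient here equals $1+e^{s\pm i\theta}$. □

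**Theorem 4.4.** *The unitary representations form a $W^*$-tensor category, with total momentum (12) on its natural domain. There are finitely many irreducible massive representations, and every massive representation is a direct sum of them.*

**Proof.** Let $H,H'$ be massive, with unit vectors $u_1,u_2$. Put
$$u=u_1\otimes1,\qquad v=(\Psi_{H,V}\otimes1)(1\otimes u_2).$$
Since the braiding is unitary and natural, these are unit vectors with $uv=\Psi\,vu$. They commute with $e^x=r\otimes1$ and $e^{x'}=K\otimes r'$, and $[x,x']=ih$.

By Lemmas 4.2 and 4.3, the operator (12) equals $W(p\otimes1)W^*$. The unitary $W$ commutes with $K\otimes K'$, so the tensor product is again massive. If one momentum vanishes, (12) has at most one term and the claim is immediate.

A tensor product of intertwiners intertwines $u,v,x,x'$, and hence $W$. On a triple product, both bracketings give the sum of the same three operators, by the hexagon axiom of $\mathcal C$. By Lemma 4.3 the domain is in both cases the intersection of the three domains. So the associator of $\mathcal C$ is an intertwiner.

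By the Stone–von Neumann theorem, a massive representation is $H^\circ\otimes L^2(\mathbb R)$ for an object $H^\circ$ with a unit vector $u$. Such objects are the representations of a $*$-algebra spanned by the matrix elements of the powers $u^l$, $l\ge0$, between multiplicity spaces.

The element $1-\pi_l$ lies in the left ideal generated by the $\Psi_{a,a+1}-q$. By (11), $(1-\pi_l)u^l$ is therefore a fixed morphism of $\mathcal C$ applied to $u^{l-2}$. Since $\pi_l=0$ for $l>k$, the algebra is finite-dimensional. This proves the last assertion. □

## 5 Differential representation on spacetime and concluding remarks

We now construct the representation on spacetime, which also shows that massive representations exist. Its angular part is the truncated sphere $S=\bigoplus_{l=0}^kS_l$; compare [28]. Let $m$ act as $l+\nu$ on $S_l$, and put
$$\beta_l=\frac{[l]}{2[l+\nu]\cos\nu h}.$$
This is positive for $1\le l\le k$. On $S_l$, let $u_-$ be $\beta_l^{1/2}$ times the inclusion in $V\otimes S_{l-1}$. Let $u_+=\beta_{l+1}^{1/2}(1\otimes\pi_{l+1})(\eta^*\otimes1)$ for $l<k$, and $u_+=0$ on $S_k$.

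**Lemma 5.1.** *With $\theta=\pi-mh$, the formulae (13) define unit vectors $u,v$ on $S$, and $uv=\Psi\,vu$.*

**Proof.** The duality equations give $(\eta\otimes1)(1\otimes u_\pm)=u_\mp^*$, so $u$ satisfies the reality condition. The braiding acts as $q$ on $u_-u_-$ and, by duality, on $u_+u_+$. It remains to consider $a=u_-u_+$ and $b=u_+u_-$ on $S_l$.

For $l=0,k$ both are multiples of $\eta^*$, since $S_l$ is invertible. For $0<l<k$ we use the recursion for the Birman–Wenzl–Murakami symmetrisers (see [29]),
$$[l+1]\pi_{l+1}=(1\otimes\pi_l)\Big(q^{-l}+[l]\Psi_{12}-\frac{[l]q^{-m}}{[m]}(\eta^*\eta)_{12}\Big)(1\otimes\pi_l),\qquad m=l+\nu.$$
Since $\Psi_{23}\eta^*_{12}=\Psi_{12}^{-1}\eta^*_{23}$, it gives $[m+1]a=([m]\Psi^{-1}-q^{-m})b$ modulo multiples of $\eta^*$. Thus
$$a+b=0\ \text{ where }\Psi=-q^{-1},\qquad[m+1]a=[m-1]b\ \text{ where }\Psi=q.\tag{15}$$
So $u$ obeys the commutation relations of the sphere.

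Let $N=u^*u$. Applying $\eta_{12}\Psi_{23}=\eta_{23}\Psi_{12}^{-1}$ to $uuu$ gives $(q-\bar\mu)uN=(q^{-1}-\mu)Nu$. Both coefficients equal $\cos((\nu-1)h)/\cos\nu h>0$. Hence $N$ commutes with $u$ and is the same scalar on every $S_l$. On $S_0$ it is $\beta_1d=1$. Thus $u$ is a unit vector. So is $v$, because $v=\sigma^*u\sigma$ for the unitary $\sigma=(-1)^lq^{m^2/2}$.

The relation $uv=\Psi\,vu$ is immediate on the components $u_\pm u_\pm$. On the remaining component it reads
$$aq^{-m}+bq^m=q\Psi(aq^m+bq^{-m}).$$
On the eigenspaces $-q^{-1}$ and $q$ this follows from (15). On the third it says $[l]\,\eta a=[l+2\nu]\,\eta b$. This holds because $\eta b=\beta_l$, $\eta a=1-\beta_l$ and $[l]+[l+2\nu]=2[l+\nu]\cos\nu h$. □

The operator $\sigma$ is essentially a square root of the ribbon element, a device used for real $q$ by Fiore [17]. We define
$$L^2(\mathbb R_q^n)=S\otimes L^2(\mathbb R_{>0},r^{n-1}dr),$$
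with position operator $X=ur$. Let $\Lambda$ be the positive operator with $\Lambda^{i\tau}g(r)=e^{-nh\tau/2}g(e^{-h\tau}r)$. On analytic vectors $\Lambda g(r)=q^{n/2}g(qr)$. Put $x=-\log r$, $x'=\log\Lambda-\log r$ and
$$P=ue^x+ve^{x'}.$$

**Theorem 5.2.** *$P$ is a constant multiple of braided differentiation, and $(P,\Lambda)$ is a massive unitary representation on $L^2(\mathbb R_q^n)$. Moreover $P=\mathcal FX\mathcal F^*$, where $\mathcal F$ is the unitary*
$$\mathcal F=\Phi_\theta(\log\Lambda)\circ I,\qquad Ig(r)=r^{-n}g(1/r).$$

**Proof.** We have $[x,x']=ih$ and $IXI^*=ue^x$. Lemma 4.3 therefore gives $P=\mathcal FX\mathcal F^*$. It also gives the assertion about $(P,\Lambda)$, since $[x,\log\Lambda]=ih$ and $\Phi_\theta(\log\Lambda)$ commutes with $\Lambda$.

On the span of the functions $r^be^{-(\log r)^2}$, $b\in\mathbb C$, we have $e^{x'}r=q\,re^{x'}$. By Lemma 5.1 and (11),
$$PX-q\Psi^{-1}XP=q^{n-1}\mu\,\eta^*.$$
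Up to normalisation, this is the braided Leibniz rule with lowered indices of [1, Sec. 5].

The difference operator (14) also makes sense on powers of $r$, where it obeys the same rule. On $r^jS_l$ it is
$$\big((1-q^{j-l})u_++(1-q^{j+l+n-2})u_-\big)r^{-1}.$$
In particular it kills constants. These two properties characterise the braided derivative on polynomials, up to the constant $q^{n-1}\mu$. □

The inner product here is positive definite and conjugate-symmetric. A single derivative is Hermitian for it, so the pair $\partial,\bar\partial$ of [1] is not needed.

We end with the limits of these results. They concern $q=e^{i\pi/\ell}$ and do not remove the cocycle found in [1] for real $q$. The quantum group $\mathbb P_q$ is built from the forward cone, just as those of [11,12] are built from totally positive semigroups. We have not constructed a version containing both signs of the energy, classified the irreducible representations of $\mathbb P_q$, or proved a classical limit at the operator level.

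Two further directions suggest themselves. The Drinfeld double of the quantum group in Theorem 3.1 is the natural candidate for the conformal group $SU_q(2,2)$, up to a central torus. Also, Lemma 2.2 holds for any angle, including the operator of Lemma 4.2. This suggests that Sections 3 and 4 can be combined to treat Minkowski signature in every dimension.
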